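\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bsq}{{\vrule height .9ex width .8ex depth -.1ex }}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf The EKG Sequence: a Square-Root Error Term\\
and the Best Possible Linear Bounds} \\
\bigskip

{\bf Abstract}
\end{center}

Let $a(n)$ be the EKG sequence, and let $s(n)$ be obtained from it by changing
the terms $p$ and $3p$ to $2p$, for every odd prime $p$. Lagarias, Rains and
Sloane proved that $n/260\le a(n)\le 14n$, and Hofman and Pilipczuk proved that
$s(n)\sim n$. We show that $m=s(n)$ always satisfies
$$m-\pi(m)-\pi(m/3)+2\pi(m/2)=n+O(\sqrt n\,\log^2 n),$$
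and that the exponent $1/2$ cannot be lowered. This proves the conjectured
formula $a(n)=n(1+1/(3\log n))+o(n/\log n)$ for all terms not of the form $p$ or
$3p$, and determines the next term of the expansion. We also prove that
$\frac{13}{28}n<a(n)<\frac{12}{7}n$ for $n\ge 2\cdot10^6$. Together with the
published computation of the first $10^7$ terms, this establishes the
conjectured best possible linear bounds.

\section{Introduction}

The {\em EKG sequence} starts with $a(1)=1$, $a(2)=2$, and each further term is
the least unused positive integer that has a prime factor in common with the
term before it. It is due to Jonathan Ayres, and it begins
$$1,\ 2,\ 4,\ 6,\ 3,\ 9,\ 12,\ 8,\ 10,\ 5,\ 15,\ 18,\ 14,\ 7,\ 21,\ 24,\ 16,\
20,\ 22,\ 11,\ 33,\ \ldots$$
Lagarias, Rains and Sloane [Lagarias et~al. 2002] showed that it is a
permutation of the positive integers and that $n/260\le a(n)\le14n$. After
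computing $10^7$ terms they made three conjectures. The first is that every odd
prime $p$ occurs in the pattern $2p,p,3p$. The second concerns the
{\em smoothed sequence}
$$s(n)=\begin{cases}2p&\text{if $a(n)=p$ or $3p$, with $p$ an odd prime},\\
a(n)&\text{otherwise.}\end{cases}$$
In the strong form given in their abstract, it says that
\begin{equation}\label{Econj2}
s(n)=n\left(1+\frac1{3\log n}\right)+o\left(\frac n{\log n}\right)
\end{equation}
for almost all $n$. The third is that
\begin{equation}\label{Econj3}
\frac{13}{28}\,n\le a(n)\le\frac{12}{7}\,n ,
\end{equation}
with equality only for $a(28)=13$ and $a(7)=12$.

Hofman and Pilipczuk [Hofman and Pilipczuk 2008] proved the first conjecture
and showed that $s(n)\sim n$. This appears to be the strongest result known. It
implies \eqref{Econj3} for all sufficiently large $n$, but it does not reach the
second term in \eqref{Econj2}.

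The heuristic argument for \eqref{Econj2} in [Lagarias et~al. 2002] is that $s$
is nearly increasing. For an integer $m\ge6$, the number of $n$ with $s(n)\le m$
is exactly
$$F(m)=m-\pi(m)-\pi(m/3)+2\pi(m/2),$$
so one expects $\Delta(n)=F(s(n))-n$ to be small. Our main result,
Theorem~\ref{T3}, is that for all $n\ge3$
$$-C\sqrt n\,\frac{(\log n)^2}{\log\log n}\le\Delta(n)\le C\sqrt n\,\log n ,$$
where $C$ is a constant, while $\limsup|\Delta(n)|/\sqrt n\ge1/2$. At the prime
terms, and also on average, $|\Delta(n)|$ is $o(\sqrt n)$. It follows that
\eqref{Econj2} holds with no exceptional set. In fact the asymptotic behavior of
$a(n)$ is reduced, up to an error $n^{1/2+o(1)}$, to that of $\pi(x)$.

The proofs count the passages of the sequence through a fixed level. This idea
goes back to the entry and exit points of [Lagarias et~al. 2002], and crossings
of a level are also used by Hofman and Pilipczuk. We obtain the square-root
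error from two observations. A level $x$ is crossed only $O(\pi(\sqrt x))$
times, and this count can be iterated: the set of primes that are far ahead of
the even numbers, or far behind them, shrinks geometrically with the distance.

Section 2 counts crossings. Sections 3 and 4 bound the distance by which a term
can lie above or below the least unused even number, and Section 5 deduces the
asymptotic formula. In Section 6 we prove \eqref{Econj3} for $n\ge2\cdot10^6$.
The remaining $n$ lie within the computation of [Lagarias et~al. 2002], which we
have not repeated. Section 7 describes what is left open.

\section{Ascents and descents}

A number is {\em used at time $n$} if it is one of $a(1),\ldots,a(n-1)$. As in
[Lagarias et~al. 2002], $B_q(n)$ denotes the least multiple of the prime $q$ not
used at time $n$. It is nondecreasing in $n$, and
$$a(n)=\min\{B_q(n):\ q\mid a(n-1)\}\qquad(n\ge3).$$
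A prime attaining the minimum is a {\em controlling prime} for $a(n)$. We call
$y(n)=B_2(n)$ the {\em front}.

We quote the following facts about the sequence.
\begin{itemize}
\item It is a permutation of the positive integers, and the first term divisible
by an odd prime $p$ is immediately followed by $p$ [Lagarias et~al. 2002,
Theorem 1 and Lemma 1].
\item For every odd prime $p$, the numbers $2p,p,3p$ are consecutive terms
[Hofman and Pilipczuk 2008].
\end{itemize}
For explicit estimates we use [Rosser and Schoenfeld 1962, Corollary 1], which
gives
\begin{equation}\label{ERS}
\frac t{\log t}<\pi(t)<\frac{1.26\,t}{\log t}\quad(t\ge17),
\qquad\text{and so}\qquad \pi(t)<0.183\,t\quad(t\ge1000).
\end{equation}

Call the three terms $2p,p,3p$ a {\em block}. Since $2p$ is the first term
divisible by $p$, its controlling prime is $2$. Therefore
\begin{equation}\label{Eblock}
\text{if $a(n)=2p$ begins a block, then $y(n)=2p$.}
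\end{equation}
A number greater than $2$ that is in no block will be called {\em ordinary}.
Ordinary numbers are composite. By \eqref{Eblock}, if $j<n$ and $s(j)>y(n)$ then
$a(j)$ is ordinary. Smoothing changes only the second and third terms of a
block. So it does not change an even term, nor the term that follows an ordinary
term or the end of a block.

Let $x\ge4$ be real. An index $j$ is an {\em ascent through $x$} if
$s(j)\le x<s(j+1)$, and a {\em descent through $x$} if $s(j)>x\ge s(j+1)$. Since
$s(1)=1$ and $s(n)\to\infty$, ascents and descents alternate, beginning and
ending with an ascent.

\begin{lemma}\label{L1}
Let $x\ge4$.

{\rm(a)} If $a(j)>x$ is ordinary and has a prime factor $q$ with
$B_q(j+1)\le x$, then $j$ is a descent through $x$.

{\rm(b)} Every ascent $j$ through $x$ is of one of two kinds. In an {\em
ordinary ascent}, $a(j)$ is ordinary, and its least prime factor $q$, called the
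{\em label} of the ascent, satisfies
$$q\le\sqrt{a(j)}\le\sqrt x,\qquad B_q(j)\le x<B_q(j+1).$$
In a {\em block ascent}, $a(j)=3p$ ends a block, and
$$y(j-2)=2p\le x<B_3(j+1).$$

{\rm(c)} Distinct ordinary ascents through $x$ have distinct labels.
\end{lemma}

\paragraph{Proof.}
In (a) we have $s(j+1)=a(j+1)\le B_q(j+1)\le x$. In (b) we have $j\ge3$ and
$s(j)\ne s(j+1)$, so $a(j)$ is ordinary or ends a block. Hence
$a(j+1)=s(j+1)>x$, and $B_q(j+1)>x$ for every prime $q\mid a(j)$. If $a(j)$ is
ordinary, it is composite and $B_q(j)\le a(j)\le x$. If it ends a block, we use
\eqref{Eblock}. Part (c) holds because $B_q$ is nondecreasing.~~~$\bsq$

\medskip
A block is entered through the prime $2$ and can be left through the prime $3$.
To count block ascents we must therefore compare $B_3$ with the front.

\begin{lemma}\label{L2}
Let $x\ge4$. If $y(n)\le x$ then $B_3(n)-y(n)\le30\pi(\sqrt x)+390$. There are
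at most $5\pi(\sqrt x)+64$ ascents through $x$, and hence at most that many
descents.
\end{lemma}

\paragraph{Proof.}
Put $D=D(x)=\max\{B_3(n)-y(n):y(n)\le x\}$. Taking $n=1$ shows that $D\ge1$. Let
$j_1<\cdots<j_k$ be the block ascents through $x$, and write $a(j_i)=3p_i$. For
$i\ge2$ we have $y(j_1+1)\le y(j_i-2)=2p_i\le x$, and therefore
$$2p_i\ge y(j_1+1)\ge B_3(j_1+1)-D>x-D.$$
So $p_2,\ldots,p_k$ lie in a half-open interval of length $D/2$. Considering
residues modulo $30$, we see that such an interval contains at most
$3+8(D/60+1)$ primes. By Lemma~\ref{L1},
\begin{equation}\label{Easc}
\text{the number of ascents through $x$ is at most }\
\pi(\sqrt x)+\tfrac2{15}D(x)+12.
\end{equation}

Choose $n$ attaining the maximum $D$, and put $y=y(n)$. If $y=2$ then $D=1$, so
assume $y\ge4$. At least $D/6-1$ multiples of $6$ lie strictly between $y$ and
$B_3(n)=y+D$. They are used at time $n$ and are ordinary, and each gives a
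descent through $y$, by Lemma~\ref{L1}(a) with $q=2$. Applying \eqref{Easc} at
the level $y\le x$, we get
$$\tfrac16D-1\le\pi(\sqrt x)+\tfrac2{15}D+12 .$$
Thus $D\le30\pi(\sqrt x)+390$, and \eqref{Easc} gives the second
assertion.~~~$\bsq$

\medskip
Descents will be supplied by the even multiples of a set of primes. The next
lemma allows for numbers divisible by several of these primes.

\begin{lemma}\label{L3}
Let $R\ge3$, $h\ge1$ and $X>1$. Let $\sP$ be a set of odd primes not exceeding
$R$, and let $I$ be a half-open interval of positive numbers of length $2hR$.
Let $\sA$ be the set of even integers in $I$ with a prime factor in $\sP$. If no
element of $\sA$ exceeds $X$, then
$$|\sA|\log X\ge(h-1)\,|\sP|\log R.$$
\end{lemma}

\paragraph{Proof.}
Each $q\in\sP$ divides at least $hR/q-1\ge(h-1)R/q$ elements of $\sA$. Since
$(\log t)/t$ is decreasing for $t\ge3$,
$$|\sA|\log X\ge\sum_{e\in\sA}\ \sum_{q\in\sP,\ q\mid e}\log q
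\ge(h-1)\sum_{q\in\sP}\frac Rq\log q\ge(h-1)|\sP|\log R.~~~\bsq$$

\section{An upper bound}

Put $\Lambda(x)=5\sqrt x\log x$, and note that $\Lambda(x)<0.07x$ for
$x\ge10^6$. No smoothed term lies far above the front:

\begin{theorem}\label{T1}
If $x\ge10^6$ and $y(n)\le x$, then $s(n)\le x+\Lambda(x)$.
\end{theorem}

\paragraph{Remark.}
An even term above the front is followed by a descent, and each descent must be
preceded by an ascent with a new label. But if a small prime has run well past a
level, then several of its even multiples beyond that level have already been
used. So every label at a high level requires several labels at a slightly lower
level.

\paragraph{Proof of Theorem~\ref{T1}.}
Let $M=\max_{j\le n}s(j)$ and $R=\sqrt M$. We may assume $M>x$. Put
$z_0=x+30\pi(\sqrt x)+390$, so that $B_3(n)\le z_0$ by Lemma~\ref{L2}. For
$z\ge z_0$ let $E(z)$ be the number of even integers greater than $z$ that are
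used at time $n$, and let
$$\sQ(z)=\{q\le R:\ q\text{ prime},\ B_q(n)>z\}.$$
All primes in $\sQ(z)$ are odd, since $B_2(n)\le x$.

An ascent $j<n$ through $z$ has $B_3(j+1)\le B_3(n)\le z$. So it is ordinary,
and its label belongs to $\sQ(z)$. Each number counted by $E(z)$ gives a descent
through $z$ with index less than $n$, by Lemma~\ref{L1}(a) with $q=2$. Since
ascents and descents alternate, Lemma~\ref{L1}(c) gives
\begin{equation}\label{EEQ}
E(z)\le|\sQ(z)| .
\end{equation}
Moreover $\sQ(z)$ is nonempty if $z<M$, because there is then an ascent $j<n$
through $z$.

The even multiples of primes of $\sQ(z+6R)$ in the interval $(z,z+6R]$ are all
used at time $n$, and so are at most $M=R^2$. Lemma~\ref{L3} with $h=3$ and
$X=M$, followed by \eqref{EEQ}, yields
\begin{equation}\label{Ehalf}
E(z)-E(z+6R)\ge|\sQ(z+6R)|\ge E(z+6R).
\end{equation}
In particular $E(z+6R)\le E(z)/2$.

We claim that $M\le z_0+6R\log_2R$. Suppose $M>z_0$, and let $k\ge0$ be the
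largest integer with $z_0+6kR<M$. If $k\ge1$ then $\sQ(z_0+6kR)\neq\emptyset$
and \eqref{Ehalf} give $E(z_0+6(k-1)R)\ge1$, whence
$$2^{k-1}\le E(z_0)\le\pi(R)\le R/4 .$$
Thus $k+1\le\log_2R$, which is also true if $k=0$. The claim follows, since
$M\le z_0+6(k+1)R$.

By \eqref{ERS}, $z_0-x\le5.88\sqrt x\le0.43\sqrt x\log x$. Also
$6R\log_2R\le4.33\sqrt M\log M$. Therefore
$$M-x\le4.76\sqrt M\log M\le0.066M .$$
This gives $M\le1.071x$, so $\sqrt M\log M\le1.05\sqrt x\log x$, and finally
$M-x\le5\sqrt x\log x$.~~~$\bsq$

\section{A lower bound}

We next show that no composite number is left far behind the front.

\begin{theorem}\label{T2}
There is a constant $C_0$ such that, for all large $x$, every composite number
$m\le x$ is used at time $n$ as soon as
$$y(n)>x+C_0\sqrt x\,\frac{(\log x)^2}{\log\log x}.$$
\end{theorem}

\paragraph{Remark.}
Here the level $x$ is fixed and time varies. While a prime $q\le\sqrt x$ still
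has an unused multiple below $x$, each large even multiple of $q$ sends the
sequence back below $x$. To climb out again, the sequence must exhaust the
multiples below $x$ of some small prime. Theorem~\ref{T1} tells us when these
even multiples can occur.

\medskip
Let $\tau(z)$ be the least $n$ with $y(n)>z$, and put
$$\sP_x(n)=\{q\le\sqrt x:\ q\text{ prime},\ B_q(n)\le x\}.$$
The least prime factor of any composite $m\le x$ not used at time $n$ belongs to
$\sP_x(n)$. If $n\ge\tau(x)$, then $\sP_x(n)$ contains only odd primes.

\begin{lemma}\label{L4}
Let $10^6\le x\le z$ and $n\ge\tau(z)$. At most $|\sP_x(\tau(z))|$ even integers
$e$ with $z+\Lambda(z)<e<y(n)$ have a prime factor in $\sP_x(n)$.
\end{lemma}

\paragraph{Proof.}
Let $e=a(j)$ be such an integer, divisible by $q\in\sP_x(n)$. We have $j<n$
because $e<y(n)$, and $j\ge\tau(z)$ by Theorem~\ref{T1}. Since $q$ is odd and
$e>x>2q$, the number $e$ is not twice a prime, so it is ordinary. As
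$B_q(j+1)\le B_q(n)\le x$, the index $j$ is a descent through $x$.

Let $i$ be the first ascent through $x$ after $j$. If it were a block ascent,
the block would begin after the ordinary term $a(j)$. Then $i-2>j\ge\tau(z)$ and
$y(i-2)>x$, contrary to Lemma~\ref{L1}(b). So $i$ is ordinary, and its label
$q'$ satisfies $B_{q'}(\tau(z))\le B_{q'}(i)\le x$. Hence
$q'\in\sP_x(\tau(z))$. Different $e$ give different ascents $i$, and therefore
different labels.~~~$\bsq$

\paragraph{Proof of Theorem~\ref{T2}.}
Put
$$H=\Lambda(2x),\qquad z_k=x+2kH,\qquad \sP_k=\sP_x(\tau(z_k)),\qquad
K=\left\lceil\frac{\log x}{\log\log x}\right\rceil .$$
For large $x$ we have $z_K\le2x$. Let $0\le k<K$. By Lemma~\ref{L4} with $z=z_k$
and $n=\tau(z_{k+1})$, at most $|\sP_k|$ even integers in $(z_k+H,z_{k+1}]$ have
a prime factor in $\sP_{k+1}$. Now apply Lemma~\ref{L3} to this interval, with
$R=\sqrt x$, $X=2x$ and $h=H/(2\sqrt x)\ge1+2\log 2x$. The result is
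$$|\sP_k|\ge|\sP_{k+1}|\log x .$$
Since $|\sP_0|\le\sqrt x<(\log x)^K$, the set $\sP_K$ is empty. So every
composite $m\le x$ is used at time $n$ whenever $y(n)>z_K$.~~~$\bsq$

\section{The asymptotic formula}

Recall that $\Delta(n)=F(s(n))-n$. We can now prove the main result.

\begin{theorem}\label{T3}
{\rm(1)} There is a constant $C$ such that, for all $n\ge3$,
$$-C\sqrt n\,\frac{(\log n)^2}{\log\log n}\le\Delta(n)\le C\sqrt n\,\log n.$$

{\rm(2)} If $a(n)=p$, $2p$ or $3p$ with $p$ an odd prime, then
$\Delta(n)=O(\sqrt n\,\log\log n/\log n)$. The same bound holds on average over
all terms:
$$\frac1N\sum_{n\le N}|\Delta(n)|
=O\left(\sqrt N\,\frac{\log\log N}{\log N}\right).$$

{\rm(3)} $\displaystyle\limsup_{n\to\infty}|\Delta(n)|/\sqrt n\ge1/2$.
\end{theorem}

\paragraph{Remark.}
Theorems \ref{T1} and \ref{T2} locate $s(n)$ relative to the front. To locate
the front itself, we count the terms that are on the wrong side of it at a given
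time.

\medskip
For integers $m\ge6$ we have $F(m)=\#\{n:s(n)\le m\}$. Indeed, smoothing removes
$\pi(m)-1$ odd primes and $\pi(m/3)-1$ triples of odd primes from $[1,m]$, and
adds two copies of each of the $\pi(m/2)-1$ numbers $2p\le m$ with $p$ an odd
prime. In particular
\begin{equation}\label{ELip}
0\le F(m+1)-F(m)\le3 .
\end{equation}
Put
$$L^+(n)=\#\{j<n:s(j)>y(n)\},\qquad L^-(n)=\#\{j\ge n:s(j)\le y(n)\}.$$
Then, for $n\ge4$,
\begin{equation}\label{Ecount}
n-1=F(y(n))+L^+(n)-L^-(n).
\end{equation}
Let $L_0(n)$ be the number of ordinary numbers less than $y(n)$ that are not
used at time $n$. These are all odd. Apart from them, $L^-(n)$ counts at most
three indices with $s(j)=y(n)$ and at most two indices from an unfinished block.
Hence
\begin{equation}\label{EL0}
L^-(n)\le L_0(n)+5 .
\end{equation}

\begin{lemma}\label{L5}
Let $I,J\subset[1,X]$ be half-open intervals of the same length $h$, and let
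$\sP$ be a set of odd primes not exceeding $h/2$. If $A$ even integers in $I$
have a prime factor in $\sP$, then $O(A+X^{1/4})$ integers in $J$ have a prime
factor in $\sP$. The implied constant is absolute.
\end{lemma}

\paragraph{Proof.}
We may assume that $\sP$ is nonempty. Each $q\in\sP$ has at most $2h/q$
multiples in $J$ and at least $h/(4q)$ even multiples in $I$. An integer in $I$
has fewer than $8$ prime factors greater than $X^{1/8}$. So the primes of $\sP$
greater than $X^{1/8}$ have at most $64A$ multiples in $J$.

Let $\sigma$ be the sum of the reciprocals of the other primes of $\sP$. These
primes divide at most $2h\min(1,\sigma)$ integers in $J$. By discarding some of
them if necessary, we obtain a subset whose reciprocal sum $\sigma'$ satisfies
$\frac23\min(1,\sigma)\le\sigma'\le1$. Two steps of inclusion-exclusion over
this subset give
$$A\ge\sum_q\left(\frac h{2q}-1\right)-\sum_{q<q'}\left(\frac h{2qq'}+1\right)
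\ge\frac h2\left(\sigma'-\frac{\sigma'^2}2\right)-X^{1/4}
\ge\frac{h\sigma'}4-X^{1/4}.$$
Hence $h\min(1,\sigma)\le6(A+X^{1/4})$.~~~$\bsq$

\begin{lemma}\label{L6}
For large $n$, with $y=y(n)$, we have
$L^+(n)+L^-(n)=O(\sqrt y\,\log\log y/\log y)$.
\end{lemma}

\paragraph{Proof.}
Put $U=\sqrt y/\log y$. By Lemma~\ref{L2} there are $O(U)$ ascents and descents
through any level in $[4,2y]$. By Theorems \ref{T1} and \ref{T2}, the numbers
counted by $L^+(n)$ and $L_0(n)$ are within $\sqrt y\log^2y$ of $y$. They are
distinct ordinary numbers, and $O(U)$ of them lie in $(y-U,y+U]$. The others lie
in the intervals $(y+h,y+2h]$ and $(y-2h,y-h]$, where $h$ runs through the
$O(\log\log y)$ values $U,2U,4U,\ldots$ not exceeding $\sqrt y\log^2y$. By
\eqref{EL0}, it suffices to show that each such interval contains $O(U)$ of
them.

Case (i): $J=(y+h,y+2h]$. Let $j<n$ and $s(j)\in J$. If $|s(j)-s(j-1)|>h/2$,
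then $j-1$ is an ascent or descent through one of the levels $y+h$, $y+3h/2$,
$y+2h$. This accounts for $O(U)$ indices. Otherwise $s(j-1)>y$, so both $a(j-1)$
and $a(j)$ are ordinary. A controlling prime for $a(j)$ divides their nonzero
difference, and therefore belongs to
$$\sP=\{q\le h/2:\ q\text{ prime},\ B_q(n)>y+h\}.$$
These primes are odd. Their even multiples in $I=(y,y+h]$ are used at time $n$,
and each gives a descent through $y$. So there are $O(U)$ such multiples, and
Lemma~\ref{L5} with $X=2y$ completes this case.

Case (ii): $J=(y-2h,y-h]$. Let $m\in J$ be ordinary and not used at time $n$,
with least prime factor $q\le\sqrt y$. A prime $q>h/2$ has at most two multiples
in $J$, so such primes account for at most $2\pi(\sqrt y)=O(U)$ values of $m$.
Otherwise $q$ belongs to
$$\sP=\{q\le h/2:\ q\text{ prime},\ B_q(n)\le y-h\},$$
which is again a set of odd primes. An even multiple $e\ne y$ of $q\in\sP$ in
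$I=(y-h,y]$ is used at time $n$, and it is ordinary since $e>h\ge2q$. By
Lemma~\ref{L1}(a) it gives a descent through $y-h$. So there are $O(U)$ such
multiples, and Lemma~\ref{L5} applies as before.~~~$\bsq$

\paragraph{Proof of Theorem~\ref{T3}.}
We may assume that $n$ is large. Since $F(m)\sim m$, Lemma~\ref{L6} and
\eqref{Ecount} give $y(n)\sim n$ and
\begin{equation}\label{Efront}
\Delta(n)=F(s(n))-F(y(n))+O\left(\sqrt n\,\frac{\log\log n}{\log n}\right).
\end{equation}
At the first index of a block $s(n)=y(n)$, and $\Delta$ decreases by $1$ at each
of the next two indices. This proves the first assertion of (2), and also (1)
for terms in blocks. If $a(n)$ is ordinary, it is a composite number not used at
time $n$. Then Theorems \ref{T1} and \ref{T2} give
$$-O\left(\sqrt n\,\frac{(\log n)^2}{\log\log n}\right)\le s(n)-y(n)
\le O(\sqrt n\log n),$$
and (1) follows from \eqref{ELip} and \eqref{Efront}.

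For the average, note that $|s(n)-y(n)|$ is the number of integers $z$ with
$y(n)\le z<s(n)$ or $s(n)\le z<y(n)$. If $n\le N$ and $N$ is large, all such $z$
are at most $2N$. Fix $z\ge2$ and put $t=\tau(z)$, so that $t=O(z)$. The first
alternative implies $n\le t-1$ and $s(n)>y(t-1)$, so it holds for at most
$L^+(t-1)+1$ indices $n$. The second implies $n\ge t$ and $s(n)\le y(t)$, so it
holds for at most $L^-(t)$ indices. The value $z=1$ contributes only $1$.
Summing over $z$ and using Lemma~\ref{L6}, we obtain
$$\sum_{n\le N}|s(n)-y(n)|=O\left(N^{3/2}\,\frac{\log\log N}{\log N}\right).$$
Together with \eqref{ELip} and \eqref{Efront}, this proves (2).

For (3), let $a(n)=p^2$ with $p$ a large prime. This term is ordinary, so
$n\sim p^2$, and $s(n+1)=a(n+1)$ is a different multiple of $p$. Hence
$|s(n+1)-s(n)|\ge p$. By the sieve of Eratosthenes, an interval of length $h$
contains $o(h)$ primes as $h\to\infty$, uniformly in its position. So $F$
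increases by at least $(1-o(1))p$ over any interval of length $p$, and
$|\Delta(n+1)-\Delta(n)|\ge(1-o(1))p$. One of $|\Delta(n)|$, $|\Delta(n+1)|$ is
therefore at least $(\frac12-o(1))\sqrt n$.~~~$\bsq$

\begin{corollary}\label{C1}
Let $c'=4/9+(\log3)/3-\log2=0.1175\ldots$. Then, as $n\to\infty$,
$$a(n)=\kappa\,n\left(1+\frac1{3\log n}+\frac{c'}{(\log n)^2}
+O\left(\frac1{(\log n)^3}\right)\right),$$
where $\kappa=1/2$ if $a(n)$ is an odd prime, $\kappa=3/2$ if $a(n)$ is three
times an odd prime, and $\kappa=1$ otherwise.
\end{corollary}

\paragraph{Proof.}
The expansion $\pi(x)=x/\log x+x/(\log x)^2+O(x/(\log x)^3)$ gives
$$F(m)=m\left(1-\frac1{3\log m}-\frac{c'-1/9}{(\log m)^2}
+O\left(\frac1{(\log m)^3}\right)\right).$$
Take $m=s(n)$. By Theorem~\ref{T3}, $F(m)=n+O(\sqrt n\log^2n)$, so
$\log m=\log n+O(1/\log n)$. Now solve for $m$ and use
$a(n)=\kappa s(n)$.~~~$\bsq$

\paragraph{Remark.}
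The constant $c'$ was calculated heuristically in [Lagarias et~al. 2002], where
the data left it in doubt whether the coefficient of $n/(\log n)^2$ converges.
Corollary~\ref{C1} shows that it does. Any better estimate for $\pi(x)$ can be
inserted in the same way. For example, let $G$ be the inverse, for large $x$, of
$x-\mathrm{li}(x)-\mathrm{li}(x/3)+2\,\mathrm{li}(x/2)$. The Riemann hypothesis
gives $\pi(x)=\mathrm{li}(x)+O(\sqrt x\log x)$, and hence
$s(n)=G(n)+O(\sqrt n\log^2n)$.

\section{The best possible linear bounds}

The explicit estimates above are strong enough to reach into the range that has
been computed.

\begin{theorem}\label{T4}
$\frac{13}{28}n<a(n)<\frac{12}7n$ for all $n\ge2\cdot10^6$.
\end{theorem}

\paragraph{Remark.}
The inequalities \eqref{Econj3} and their cases of equality were put forward in
[Lagarias et~al. 2002, Conjecture 3] on the evidence of the first $10^7$ terms.
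That computation and Theorem~\ref{T4} together prove the conjecture for all $n$.
So the constants $1/260$ and $14$ can be replaced by $13/28$ and $12/7$, and by
nothing better.

\begin{lemma}\label{L7}
Let $m$ be a composite number not used at time $n$, let $q$ be its least prime
factor, and let $x=\max(m,10^6)$. Then
$$y(n)<x+1+\Lambda(x)+2q\,(\pi(\sqrt x)+1)<1.44x .$$
\end{lemma}

\paragraph{Proof.}
For the first inequality we may assume $y(n)>x$. Since $q\in\sP_x(n)$,
Lemma~\ref{L4} with $z=x$ shows that $(x+\Lambda(x),y(n)-1]$ contains at most
$\pi(\sqrt x)$ multiples of $2q$. Its length is therefore less than
$2q(\pi(\sqrt x)+1)$. The second inequality follows from $q\le\sqrt x$,
$\Lambda(x)<0.07x$ and \eqref{ERS}.~~~$\bsq$

\begin{lemma}\label{L8}
If $n\ge2\cdot10^6-2$, then $y(n)>1.5\cdot10^6$ and
$0.878\,y(n)\le n\le1.07\,y(n)$.
\end{lemma}

\paragraph{Proof.}
For integers $t\ge10^6$, the bounds \eqref{ERS} give
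$$F(t)\le t-\frac{4t}{3\log t}+\frac{1.26\,t}{\log(t/2)}\le t,\qquad
F(t)\ge t-\frac{0.26\,t}{\log t}-\frac{0.42\,t}{\log(t/3)}\ge0.948\,t .$$
If $x\ge10^6$ and $y(n)\le x$, then Theorem~\ref{T1} gives $s(j)\le1.07x$ for
all $j\le n$, so $n\le F(\lfloor1.07x\rfloor)\le1.07x$. Taking $x=1.5\cdot10^6$
shows that $y=y(n)>1.5\cdot10^6$. Taking $x=y$ then gives $n\le1.07y$.

Let $m$ be counted by $L_0(n)$, with least prime factor $q$. Then $q$ is odd and
$q\le\sqrt y$. Since $y>1.44\cdot10^6$, Lemma~\ref{L7} forces $m>10^6$, and so
$$y-1-\Lambda(y)-2q\,(\pi(\sqrt y)+1)<m<y .$$
At most $\Lambda(y)/2+1$ odd numbers lie in $(y-1-\Lambda(y),y)$. For each of
the $\pi(\sqrt y)-1$ possible primes $q$, the rest of the range contains at most
$\pi(\sqrt y)+1$ odd multiples of $q$. Therefore
$$L_0(n)\le\tfrac12\Lambda(y)+\pi(\sqrt y)^2\le(0.035+0.183^2)\,y\le0.069\,y .$$
By \eqref{Ecount} and \eqref{EL0},
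$n\ge0.948y-0.069y-4\ge0.878y$.~~~$\bsq$

\paragraph{Proof of Theorem~\ref{T4}.}
Suppose first that $a(n)$ is ordinary or begins a block. Then it is composite,
and Theorem~\ref{T1} with Lemmas \ref{L7} and \ref{L8} gives
$y(n)/1.44<a(n)\le1.07y(n)$. By Lemma~\ref{L8}, $0.64n<a(n)<1.22n$.

Otherwise $a(n)=p$ or $3p$, and the block begins at the index $i=n-1$ or
$i=n-2$. By \eqref{Eblock}, $y(i)=2p$. Lemma~\ref{L8} applied to $i$ gives
$p>7.5\cdot10^5$ and
$$\tfrac74\,p<1.756\,p\le i<n\le2.14\,p+2<\tfrac{28}{13}\,p .$$
Hence $\frac{13}{28}n<p\le a(n)\le3p<\frac{12}7n$.~~~$\bsq$

\section{Open questions}

Theorem~\ref{T3} determines the exponent of the error term but not its exact
order. We have not been able to decide whether $\Delta(n)=O(\sqrt n)$ for all
$n$. By part (2), this bound can fail only on a set of density zero that
contains no prime terms. One logarithm is lost in Theorem~\ref{T1}, where a set
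of up to $\pi(R)$ primes is halved repeatedly. A second factor
$\log x/\log\log x$ is lost in Theorem~\ref{T2}, because each step of the
iteration must allow for even numbers that were used as much as $\Lambda(2x)$
ahead of the front.

The questions in [Lagarias et~al. 2002] about the cycles of the permutation, and
about the coalescence of sequences with different initial terms, are not
addressed by these estimates. They seem to depend on the exact positions of
individual terms.

\section*{References}

\begin{description}
\item[{[Hofman and Pilipczuk 2008]}]
P. Hofman and M. Pilipczuk, A few new facts about the EKG sequence,
{\em J. Integer Sequences}, {\bf 11} (2008), Article 08.4.2.

\item[{[Lagarias et~al. 2002]}]
J. C. Lagarias, E. M. Rains and N. J. A. Sloane, The EKG sequence,
{\em Experimental Math.}, {\bf 11} (2002), 437--446. Statements are numbered
here as in arXiv:math/0204011.

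\item[{[Rosser and Schoenfeld 1962]}]
J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime
numbers, {\em Illinois J. Math.}, {\bf 6} (1962), 64--94.
\end{description}

\end{document}
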